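# Learning the game while playing it: uniform equilibria for every prior

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stochastic games with finitely many states and actions whose transition probabilities and payoffs are unknown to the players. Both depend on a parameter, drawn once from a prior, about which the players learn by watching the play. We ask for uniform equilibria, in which a single strategy profile is almost an equilibrium for all long horizons. For two players, existence is classical when the parameter takes finitely many values. This leaves out the usual statistical models, such as a Dirichlet prior on the transitions, and discretising the prior can change the value by a constant.

We remove the restriction. For every prior on every parameter space, and without any ergodicity assumption, two-player games have a uniform equilibrium payoff and zero-sum games have a uniform value. Both results follow from a transfer theorem for any number of players, which reduces existence under unknown dynamics to existence in ordinary finite stochastic games. The same theorem gives uniform equilibria in all multiplayer turn-based games with unknown dynamics.

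## 1 Introduction

Stochastic games model agents who act repeatedly on a shared random system, in economics, control and reinforcement learning. The classical theory assumes that the agents know the transition probabilities. In practice they often have to estimate them during the play, and some of the decisions they take meanwhile cannot be undone. The standard Bayesian model puts a prior on the unknown dynamics [5]. A basic question about this model is whether it has a long-run solution at all.

Consider a single player who may toss a coin of unknown bias $x$ as often as she likes, earning nothing. At any time she may stop and guess a hidden bit $b$. A correct guess pays $1$ at every later stage, and a wrong guess pays $0$. If $x$ is uniform on $[0,1]$ and $b$ is an independent fair bit, her long-run value is $1/2$.

Now let $x=j/(2k)$, with $j$ uniform in $\{1,\dots,2k\}$, and let $b$ be the parity of $j$. These finite priors converge weakly to the first one, yet each has value $1$. The value is also $1$ if $x$ is uniform and $b$ is its millionth binary digit. In that case she has an excellent estimate of $x$ long before the tosses stop being useful. With several players, the opponents also influence which coins are tossed and how often.

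**Uniform equilibria.** A uniform equilibrium payoff is one that can be approximately sustained by a single profile in all sufficiently long games. For finite games with known dynamics, Mertens and Neyman [11] proved existence in the zero-sum case, and Vieille [19] in the two-player case. Existence is also known for turn-based games [18] and for three-player absorbing games [15]. A recent preprint treats absorbing games with any number of players [21].

**Games with an unknown parameter.** Kohlberg and Zamir [10] and Forges [6] proved that zero-sum repeated games have a uniform value when the players share the same information about a fixed unknown parameter. Neyman and Sorin [14] obtained equilibrium payoffs for two players, and Geitner [8] extended their theorem to stochastic games. These are the closest results to ours. They concern finitely many parameter values, and countably many follow by truncating the prior.

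**A continuum of parameters.** In the finite case, learning drives the posterior towards a smaller support, which permits an induction. Under a Dirichlet prior, the support never shrinks. Rounding the parameter fails too, as the example shows. To our knowledge, existence for general priors has remained open, even for zero-sum games.

One cannot simply regard the posterior as a state and apply a general theorem. Ziliotto [20] constructed a game with public information about a *changing* hidden state, and countably many posteriors, whose discounted values do not converge. Positive results for hidden states use conditions such as Doeblin's [4], which a fixed parameter violates. Learning guarantees assume mixing or a bounded diameter [3, 9], which excludes irreversible decisions. Recent results on Borel payoffs [22] concern a fixed evaluation of infinite plays, and do not give one profile for all long horizons.

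**Our results.** Firstly, we prove that every two-player game with unknown dynamics has a uniform equilibrium payoff (Theorem 8). In particular, every zero-sum game has a uniform value. The parameter space and the prior are arbitrary, and the players may receive public signals from any standard Borel space.

Secondly, we prove a transfer theorem for any number of players (Theorem 9). It yields uniform equilibria in all turn-based games with unknown dynamics. It also shows that, for each number of players, the general existence problem is equivalent to the problem for finite games with known dynamics. We do not resolve the latter for three or more players.

The proof introduces an oracle that reveals the exact law of a transition once it has been sampled often enough. The sampling thresholds form a rapidly decreasing hierarchy. This lets the players predict everything that they need from the oracle, with an error probability that no deviation can increase.

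As a tool, we need equilibria of finite games to tolerate small relative errors in the transitions. Solan [16] proved continuity of the zero-sum value under such errors, and Neyman [13] asks about zero-sum strategies that tolerate imprecise transitions. Section 3 establishes the statement that we need. Complete proofs are in the appendices.

## 2 Preliminaries

**Notation.** We write $\Delta(B)$ for the probability measures on $B$, and $\|\cdot\|$ for the supremum norm. Adding a scalar to a vector adds it to every coordinate.

**Arenas and games.** An *arena* consists of a set $I$ of $N$ players, a finite set $S$ of states, and finite nonempty action sets $A^i(s)$. Let $A(s)=\prod_i A^i(s)$. A *pair* is an element of $P=\{(s,a): a\in A(s)\}$, and we put $d=|P|$. An arena is *turn-based* if at each state at most one player has several actions.

**Definition 1 (Game).** A *game with unknown dynamics* consists of:

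- an arena and an initial state $s_1$;
- a probability space $(\Theta,\mu)$ of parameters;
- a standard Borel space $Y$ of signals;
- for each pair $p$, a transition law $q_\theta(\cdot\mid p)\in\Delta(S\times Y)$ and a payoff $g_\theta(p)\in[0,1]^I$, both measurable in $\theta$.

The game is *finite* if $\Theta$ and $Y$ are singletons. We then write $q$ and $g$.

**Histories and strategies.** Nature draws $\theta$ from $\mu$ and keeps it hidden. At stage $t$, the players simultaneously choose $a_t\in A(s_t)$. The pair $p_t=(s_t,a_t)$ pays $g_\theta(p_t)$, and $(s_{t+1},y_t)$ is drawn from $q_\theta(\cdot\mid p_t)$. The actions, the new state and the signal are announced. Payoffs are observed only if the signal reveals them.

A *strategy* maps each history $h_t=(s_1,a_1,y_1,\dots,s_t)$ measurably to a mixed action. The players randomise independently. We write $R_n=\sum_{t\le n}g_\theta(p_t)$.

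In a finite game, we extend functions of actions multilinearly to profiles $x$ of mixed actions. For a function $f$ on $S$, we write $qf(s,x)=\sum_{s'}q(s'\mid s,x)f(s')$.

**Definition 2 (Uniform equilibrium payoff).** A profile $\sigma$ is an *$(\varepsilon,C)$-equilibrium with payoff* $w\in[0,1]^I$ if, for all $n$, all players $i$ and all strategies $\tau^i$,
$$\mathbb E_\sigma[R_n^i]\ge n(w^i-\varepsilon)-C
\qquad\text{and}\qquad
\mathbb E_{\tau^i,\sigma^{-i}}[R_n^i]\le n(w^i+\varepsilon)+C .$$
The vector $w$ is a *uniform equilibrium payoff* if such $\sigma$ and $C$ exist for every $\varepsilon>0$.

By compactness, a uniform equilibrium payoff exists as soon as there is, for each $\varepsilon$, an $(\varepsilon,C)$-equilibrium with some payoff.

The discounted payoff $g_\lambda=\sum_t\lambda(1-\lambda)^{t-1}g_\theta(p_t)$ equals $\lambda^2\sum_n(1-\lambda)^{n-1}R_n$. An $(\varepsilon,C)$-equilibrium therefore also satisfies
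$$\mathbb E_\sigma[g^i_\lambda]\ge w^i-\varepsilon-\lambda C,\qquad
\mathbb E_{\tau^i,\sigma^{-i}}[g^i_\lambda]\le w^i+\varepsilon+\lambda C. \tag{1}$$

A two-player game is *zero-sum* if $g^1_\theta+g^2_\theta=1$. If $w$ is a uniform equilibrium payoff of such a game, each player can guarantee $w^i-\varepsilon$ in all long games. Thus $w^1$ is the *uniform value*.

**Minmax values.** In a finite game, the discounted minmax value $v^i_\lambda$ is the unique solution of
$$v^i_\lambda(s)=\min_{x^{-i}}\max_{a^i}\big(\lambda g^i+(1-\lambda)\,qv^i_\lambda\big)(s,a^i,x^{-i}).$$
Player $i$ has a reply worth at least $v_\lambda^i$ to any strategies of the others. The others can hold $i$ to $v^i_\lambda$ with stationary strategies.

The map $\lambda\mapsto v^i_\lambda$ is bounded and semialgebraic [2, 12]. Hence it has a limit $v^i$ as $\lambda\to0$, and its derivative is $O(\lambda^{\alpha-1})$ near $0$ for some $\alpha\in(0,1)$.

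**Question.** *Does every two-player game with unknown dynamics have a uniform equilibrium payoff?*

## 3 Equilibria that tolerate errors

Finitely many observations never determine a transition probability exactly. We therefore start with a finite game $\Gamma=(q,g)$ and look for profiles that remain equilibria in nearby games.

**Definition 3 (Close games).** For $0<\delta<1$, a finite game $(q',g')$ on the same arena is *$\delta$-close* to $\Gamma$ if $\|g'-g\|\le\delta$ and $|q'(s'\mid p)-q(s'\mid p)|\le\delta\,q(s'\mid p)$ for all $p$ and $s'$.

Close games have the same possible transitions. Among games with those transitions, the $\delta$-close games form a neighbourhood of $\Gamma$.

**Proposition 4 (App. A.3).** *Let $w$ be a uniform equilibrium payoff of $\Gamma$, and let $\varepsilon>0$. There are $\delta$, $C$ and a single profile that is an $(\varepsilon,C)$-equilibrium with payoff $w$ in every $\delta$-close game.*

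We need two lemmas. The first provides punishments. Throughout, $v^i$ is the minmax value in $\Gamma$ itself.

**Lemma 5 (App. A.1).** *For every $\beta>0$ there are $\delta$ and $C$ with the following property. For each player $i$ and state $s$, the other players have strategies that ensure*
$$\mathbb E[R^i_n]\le n(v^i(s)+\beta)+C$$
*for all $n$, against every strategy of $i$, in every $\delta$-close game started at $s$.*

The second lemma concerns play that stays in one set of states. A mixed action profile $x$ is *$c$-safe at $s$*, for $c\in\mathbb R^I$, if $qv^i(s,a^i,x^{-i})\le c^i$ for all $i$ and $a^i$.

**Definition 6 (Routine).** A *routine* consists of a nonempty set $D\subseteq S$ and, for each $s\in D$, a finite nonempty list of mixed action profiles at $s$. Let $\bar x_s\in\Delta(A(s))$ be the average of the distributions in this list. We require the rows $q(\cdot\mid s,\bar x_s)$ to form an irreducible stochastic matrix on $D$.

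The *payoff* of the routine is $u=\sum_s\pi(s)g(s,\bar x_s)$, where $\pi$ is the invariant distribution of that matrix. The routine is *$\beta$-safe* if every listed profile is $(u+\beta)$-safe at its state.

**Lemma 7 (App. A.2).** *Given a $\beta$-safe routine with payoff $u$, there are $\delta$ and $C$ such that, from each $s\in D$, a single profile is a $(6\beta,C)$-equilibrium with payoff $u$ in every $\delta$-close game.*

*Proof sketch of Proposition 4.* Take a very precise equilibrium of $\Gamma$. With high probability, its continuation payoff after a large time $T$ is close to the payoff of a safe routine. The players follow the equilibrium until $T$ and then switch to that routine. If no suitable routine exists, they punish the player whose actions are most responsible. Since $T$ is fixed before $\delta$, errors in the first $T$ transitions have little effect. ∎

## 4 Equilibria with unknown dynamics

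Our main result answers the question of Section 2.

**Theorem 8.** *Every two-player game with unknown dynamics has a uniform equilibrium payoff. Every zero-sum game with unknown dynamics has a uniform value.*

We derive it from a statement about any number of players. Fix an arena, a set $K\subseteq P$, transitions $q\in\Delta(S)^K$ and payoffs $g\in[0,1]^{P\times I}$. The *stopped game* $\Gamma(K,q,g)$ is the following finite game. A pair $p\in K$ pays $g(p)$ and moves according to $q(\cdot\mid p)$. A pair $p\notin K$ pays $g(p)$ and leads to an absorbing state, with one action per player, that pays $g(p)$ forever.

**Theorem 9 (App. B).** *Suppose that every stopped game on an arena has a uniform equilibrium payoff from every state. Then every game with unknown dynamics on that arena has a uniform equilibrium payoff.*

We first reduce the choice of an equilibrium to the choice of an integer. We then organise the play so that this integer can be learnt in time.

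### 4.1 Countably many plans suffice

A *plan* consists of a constant $C$ and, for each $s\in S$, a profile $\sigma_s$ and a vector $w_s$. It is *$\varepsilon$-good* for a stopped game if each $\sigma_s$ is an $(\varepsilon,C)$-equilibrium from $s$ with payoff $w_s$.

**Lemma 10.** *Under the hypothesis of Theorem 9, fix $K$ and $\varepsilon>0$. There are a sequence of plans and a Borel map $(q,g)\mapsto r(q,g)\in\mathbb N$ such that plan number $r(q,g)$ is $\varepsilon$-good for $\Gamma(K,q,g)$.*

*Proof.* Partition the set of all $(q,g)$ according to the supports of the transitions. This gives finitely many Borel sets, each a separable metric space. By Proposition 4, each point has a relatively open neighbourhood on which one plan is $\varepsilon$-good. Extract a countable subcover, and let $r(q,g)$ be the index of the first neighbourhood containing $(q,g)$. ∎

### 4.2 Layers

Learning algorithms commonly declare a pair known after a fixed number of samples [3]. The example in the introduction shows a difficulty with this: fine digits of one transition law can carry information about the rest of the game. We use a threshold that depends on how many pairs are declared known together.

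Let $M_1\ge M_2\ge\dots\ge M_d\ge1$ be integers, and let $m\in(\mathbb N\cup\{\infty\})^P$ be a vector of sample counts. A set $K\subseteq P$ is *ripe* for $m$ if $m_p\ge M_{|K|}$ for every $p\in K$. The empty set is ripe, and a union of ripe sets is ripe. There is therefore a largest ripe set $K(m)$, and it grows with $m$.

Let $[m]$ be obtained by replacing the entries in $K(m)$ with $\infty$. A *layer* is a vector with $[m]=m$, and its *rank* is $|K(m)|$. For a layer $m$ and $p\notin K(m)$, put $m\oplus p=[m+\mathbf 1_p]$.

**Lemma 11.**

1. *We have $[m+e]=[[m]+e]$ for all $m$ and all $e\in\mathbb N^P$. In particular, $[m]$ is a layer.*
2. *The finite entries of a layer of rank $k$ are smaller than $M_{k+1}$.*
3. *The layers of rank $k$ and their successors $m\oplus p$ do not depend on $M_1,\dots,M_k$.*

*Proof.* The set $K(m)$ is ripe for both $m+e$ and $[m]+e$. A superset $K'$ is ripe for either vector exactly when $m_p+e_p\ge M_{|K'|}$ on $K'\setminus K(m)$, since the other pairs already reach $M_{|K(m)|}\ge M_{|K'|}$. This proves 1.

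If a finite entry of a layer of rank $k$ reached $M_{k+1}$, its pair could be added to the ripe set. This proves 2.

Finally, if a vector has $k$ infinite entries, its largest ripe set contains them. Testing strictly larger sets involves only $M_{k+1},\dots,M_d$, which proves 3. ∎

Let $c_t$ count the occurrences of each pair before stage $t$. We say that stage $t$ is *in layer* $[c_t]$. The play starts in layer $0$. By Lemma 11, it stays in a layer $m$ while pairs of $K(m)$ are played, and moves to $m\oplus p$ when some $p\notin K(m)$ is played. There are finitely many layers, and each is entered at most once.

*Proof sketch of Theorem 9.* Imagine an oracle that reveals $q_\theta(\cdot\mid p)$ as soon as $p$ becomes ripe. Further samples of $p$ then teach nothing. Each layer becomes a stopped game, whose absorbing payoffs are the expected equilibrium payoffs of the next layers. Backward induction and Lemma 10 select a plan in each layer.

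The number of the plan selected at rank $k$ does not depend on $M_k$. We can therefore choose $M_k$ afterwards, so large that the samples predict this number with high probability. If all samples are drawn before the game starts, the event that some prediction is wrong does not depend on the strategies. Outside that event, the players behave exactly as they would with the oracle. ∎

### 4.3 Consequences

*Proof of Theorem 8.* Every finite two-player stochastic game has a uniform equilibrium payoff [19]. Apply Theorem 9. ∎

**Corollary 12.**

1. *Every turn-based game with unknown dynamics has a uniform equilibrium payoff, for any number of players.*
2. *So does every three-player game with unknown dynamics and a single state.*
3. *For each $N$, all $N$-player games with unknown dynamics have a uniform equilibrium payoff if and only if all finite $N$-player games do.*

*Proof.* In the first case, the stopped games are turn-based. In the second, they are three-player absorbing games. Both classes have uniform equilibrium payoffs [18, 15]. The third statement follows from Theorem 9, since finite games are a special case of Definition 1. ∎

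Theorem 1 of the preprint [21] gives a uniform equilibrium payoff in every finite absorbing game. Granting that theorem, the second statement holds for any number of players.

The players also need not share a prior. If player $i$ evaluates payoffs under $\mu^i$, take $\mu=\frac1N\sum_i\mu^i$ and multiply $g^i_\theta$ by $\frac1N\frac{d\mu^i}{d\mu}(\theta)\in[0,1]$. This divides all expected payoffs by $N$, so our results apply.

## 5 Discussion

No rate of convergence holds for all priors. Suppose that a state with payoff $0$ leads to an absorbing state with payoff $1$, with an unknown probability $\theta>0$ per stage. The uniform value is $1$, but the $n$-stage value falls short of it by at least $\frac12\mu(\theta\le\frac1{2n})$. This can tend to zero arbitrarily slowly. For specific families, such as Dirichlet priors, it would be useful to obtain explicit thresholds and an approximation algorithm.

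Our proof also relies on public information, since all players must predict the same plan. It does not cover games in which a player receives private information about the parameter.

## A Appendix for Section 3

### A.1 Proof of Lemma 5

We combine Solan's comparison of nearby games [16] with the counter strategy of Mertens and Neyman [11, 12]. Fix $i$, and drop it from payoffs and values. It suffices to assume $\beta\le1/3$ and prove the bound with $8\beta$.

**Giving the errors to player $i$.** Let $\mathcal Q$ be the polytope of transition functions that are $\delta$-close to $q$. Consider the finite game with payoffs $g$ in which player $i$ also picks, at every stage, a vertex of $\mathcal Q$ to govern the transition. Let $\hat v_\lambda$ be its discounted minmax value. By linearity, there are profiles $x^{-i}_\lambda(s)$ such that
$$\big(\lambda g+(1-\lambda)q'\hat v_\lambda\big)\big(s,a^i,x_\lambda^{-i}(s)\big)\le\hat v_\lambda(s)
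\quad\text{for all } a^i \text{ and all } q'\in\mathcal Q. \tag{2}$$

We show that $\hat v_\lambda\le v_\lambda+\beta$ for all $\lambda$, provided $\delta$ is small. Fix stationary strategies that hold $i$ to $v_\lambda$ in $\Gamma$. In the new game, $i$ has a pure stationary reply worth at least $\hat v_\lambda$. Compare the resulting Markov chain with the chain given by the same actions in $\Gamma$. Corresponding entries differ by factors in $[1-\delta,1+\delta]$.

The discounted distribution of states from $s$ is the invariant distribution of the chain that restarts at $s$ with probability $\lambda$. Restrict this chain to the states reachable from $s$. By the Markov chain tree formula [7], the invariant weight of a state is proportional to a sum, over spanning trees directed towards it, of products of fewer than $|S|$ entries.

Each weight therefore changes by a factor of at most $\kappa=((1+\delta)/(1-\delta))^{|S|}$. Payoffs are nonnegative, so $\hat v_\lambda\le\kappa v_\lambda$. Choose $\delta\le\beta$ with $\kappa\le1+\beta$.

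**The counter.** The derivative of $\hat v_\lambda$ is $O(\lambda^{\alpha-1})$ for some $\alpha\in(0,1)$. Choose $1<\gamma<1/(1-\alpha)$, and set
$$\lambda(z)=z^{-\gamma},\qquad F(z)=\int_z^\infty\lambda(z')\,dz'.$$
The derivative of $z\mapsto\hat v_{\lambda(z)}$ is $O(z^{-\gamma\alpha-1})=o(\lambda(z))$. Hence we can choose $z_0>1$ such that $F(z_0)\le\beta$, $\hat v_{\lambda(z_0)}\le v+2\beta$, and
$$\|\hat v_{\lambda(z')}-\hat v_{\lambda(z)}\|\le\beta\lambda(z),\qquad
F(z')-F(z)\le-\lambda(z)(z'-z)+\beta\lambda(z) \tag{3}$$
whenever $z,z'\ge z_0$ and $|z-z'|\le2$.

Start with $z_1=z_0$. At stage $t$, the punishing players put $\lambda_t=\lambda(z_t)$, play $x^{-i}_{\lambda_t}(s_t)$, and update
$$z_{t+1}=\max\{z_0,\ z_t+\hat v_{\lambda_t}(s_{t+1})-g(p_t)+3\beta\}.$$
This uses only $\Gamma$, $\delta$ and the observed play. Note that $|z_{t+1}-z_t|\le2$.

**The guarantee.** Fix a $\delta$-close game and a strategy of $i$. By (2),
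$$\mathbb E[\hat v_{\lambda_t}(s_{t+1})-\hat v_{\lambda_t}(s_t)\mid h_t]\le\lambda_t\,\mathbb E[\hat v_{\lambda_t}(s_{t+1})-g(p_t)\mid h_t].$$
Put $\Psi_t=\hat v_{\lambda_t}(s_t)+F(z_t)\ge0$. The last inequality, (3) and the update rule give
$$\mathbb E[\Psi_{t+1}-\Psi_t\mid h_t]\le-\beta\lambda_t .$$
Since $\Psi_1\le v(s)+3\beta\le2$, we obtain $\mathbb E\sum_t\lambda_t\le2/\beta$. Using (3) again, we also obtain $\mathbb E[\hat v_{\lambda_t}(s_{t+1})]\le v(s)+4\beta$.

The update rule implies
$$g(p_t)\le\hat v_{\lambda_t}(s_{t+1})+3\beta-(z_{t+1}-z_t)+\mathbf 1\{z_{t+1}=z_0\}.$$
Sum over $t\le n$, using $z_{n+1}\ge z_1$. The expected number of stages with $z_{t+1}=z_0$ is at most $2/(\beta\lambda(z_0))$. Replacing $g$ with the actual payoff $g'$ costs at most $\beta$ per stage. Hence
$$\mathbb E[R_n]\le n(v(s)+8\beta)+\frac{2}{\beta\lambda(z_0)}.\qquad∎$$

### A.2 Proof of Lemma 7

By irreducibility, the Poisson equation has a solution $\chi:D\to\mathbb R^I$, which we extend by zero outside $D$. This means that
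$$\varphi(s,a)=g(s,a)+q\chi(s,a)-\chi(s)-u$$
satisfies $\varphi(s,\bar x_s)=0$ for all $s\in D$. Choose $\delta$ as in Lemma 5, and also such that $\delta(1+\|\chi\|)\le\beta$. Below, $O(1)$ is independent of $n$, of the strategies and of the close game.

**The profile.** On successive visits to a state, the players go cyclically through its list. Let $x_t$ be the profile prescribed at stage $t$, and define
$$\Delta_t^i=\varphi^i(s_t,a_t^i,x_t^{-i})-\varphi^i(s_t,x_t).$$
Player $i$ *fails* at stage $t$ if $x^i_t(a^i_t)=0$ or $\sum_{t'\le t}\Delta^i_{t'}>\beta t+C_0$. Let $\rho$ be the first stage at which someone fails. The tests then stop, and from stage $\rho+1$ the failing player of least index is punished as in Lemma 5. In every close game, $s_t\in D$ for all $t\le\rho$.

For a player who complies, the $\Delta^i_t$ are bounded martingale differences, whatever the others do. By Azuma's inequality and a union bound over $t$, we can choose $C_0$ so that such a player fails with probability at most $\beta/N$.

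**Payoffs up to the failure.** Fix a close game $(q',g')$, suppose that all players other than $i$ comply, and put $\rho_n=\min(\rho,n)$. The difference $g'^{\,i}(p_t)-u^i$ is within $\beta$ of
$$\varphi^i(p_t)+\chi^i(s_t)-q'\chi^i(p_t).$$
Summed over $t\le\rho_n$, the terms involving $\chi$ telescope in expectation. Moreover,
$$\mathbb E[\varphi^i(p_t)\mid h_t,a_t^i]=\varphi^i(s_t,x_t)+\Delta^i_t .$$
Each complete pass through a list contributes zero to $\sum_t\varphi^i(s_t,x_t)$, so that sum is bounded. Therefore
$$\Big|\,\mathbb E\sum_{t\le\rho_n}\big(g'^{\,i}(p_t)-u^i-\Delta_t^i\big)\Big|\le\beta n+O(1). \tag{4}$$

If $i$ also complies, the sum of the $\Delta^i_t$ has mean zero, and $\mathbb E[\rho_n]\ge(1-\beta)n$. Thus $\mathbb E[R^i_n]\ge n(u^i-2\beta)-O(1)$.

**Deviations.** For any strategy of $i$, we have $\sum_{t\le\rho_n}\Delta^i_t\le\beta n+O(1)$, because $i$ did not fail before $\rho_n$. By (4), the first $\rho_n$ stages contribute at most $u^i\,\mathbb E[\rho_n]+2\beta n+O(1)$.

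With probability at most $\beta$, some other player fails. The stages after $\rho$ contribute at most $\beta n$ on that event. Otherwise, any failure leads to the punishment of $i$. By Lemma 5, its contribution is at most
$$O(1)+\sum_{t<n}(n-t)\,\mathbb E\big[\mathbf 1\{\rho\ge t,\ i\text{ fails at }t\}\,(v^i(s_{t+1})+\beta)\big].$$
The event in the indicator is determined by $(h_t,a^i_t)$. By safety, $\mathbb E[v^i(s_{t+1})\mid h_t,a_t^i]\le u^i+\beta+\delta$. The contribution is thus at most $(u^i+3\beta)\,\mathbb E[n-\rho_n]+O(1)$.

Adding the three bounds gives $\mathbb E[R_n^i]\le n(u^i+6\beta)+O(1)$. ∎

### A.3 Proof of Proposition 4

Fix a small $\eta>0$, and put $\beta=\sqrt\eta$ and $\zeta=(2N+1)\beta$. Let $\sigma$ be an $(\eta,C_1)$-equilibrium of $\Gamma$ with payoff $w$, and write $x_t=\sigma(h_t)$. Until the last step, all probabilities refer to $\Gamma$.

**Continuation payoffs.** Choose $\lambda_k\to0$ such that $g_{\lambda_k}$ converges weakly in $L^2(\mathbb P_\sigma)$ to a random vector $U\in[0,1]^I$. By (1), $\mathbb E_\sigma[U]\ge w-\eta$.

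Put $U(h)=\mathbb E_\sigma[U\mid h]$ if $\mathbb P_\sigma(h)>0$, and $U(h)=0$ otherwise. For every strategy $\tau^i$ and every bounded stopping time $T$,
$$\mathbb E_{\tau^i,\sigma^{-i}}\big[\max\{U^i(h_T),v^i(s_T)\}\big]\le w^i+\eta. \tag{5}$$
Indeed, let $i$ follow $\tau^i$ before $T$. If $U^i(h_T)>v^i(s_T)$, let $i$ resume $\sigma^i$. Otherwise, let $i$ play a reply worth at least $v^i_{\lambda_k}(s_T)$. There are finitely many histories $h_T$, and the weight of the stages before $T$ tends to zero. Letting $k\to\infty$ in (1) gives (5).

**Claim 13.** *With $\mathbb P_\sigma$-probability at least $1-2N\beta$, the profile $x_t$ is $(U(h_t)+\beta)$-safe at $s_t$ for all $t$.*

*Proof.* Let $T_i$ be the first stage at which an action of $i$ violates this condition. Fix $H$. Let $i$ follow $\sigma^i$, but play a violating action at $T_i$ if $T_i<H$. Apply (5), stopping at $T_i+1$ in that case and at $H$ otherwise. Optional stopping for the martingale $U(h_t)$ gives
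$$\mathbb E_\sigma[U^i]+\beta\,\mathbb P_\sigma(T_i<H)\le w^i+\eta .$$
Hence $\mathbb P_\sigma(T_i<\infty)\le2\eta/\beta=2\beta$. Sum over the players. ∎

**Finding routines.** The next proof uses perturbations of mixed actions that stay within a set of states, as in the communicating sets of [17, 19].

**Claim 14.** *There are a stage $T$ and a set $\mathcal H$ of histories $h_T$, each of positive probability, with $\mathbb P_\sigma(\mathcal H)\ge1-\zeta$ and the following property. Each $h\in\mathcal H$ has a $4\beta$-safe routine that contains its last state and whose payoff $u(h)$ satisfies $\|u(h)-U(h)\|\le3\beta$.*

*Proof.* Let $E$ be the random set of pairs played infinitely often, and let $D$ be its set of states. Write $E(s)=\{a:(s,a)\in E\}$. Martingale convergence, the conditional Borel–Cantelli lemma and the martingale law of large numbers give the following almost surely.

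- (a) $U(h_t)\to U$.
- (b) $\sum_t\mathbf 1\{s_t=s\}\,x_t(a)=\infty$ if and only if $(s,a)\in E$.
- (c) Pairs of $E$ lead only into $D$, and they make $D$ strongly connected.
- (d) The Cesàro averages of $g(p_t)-g(s_t,x_t)$ and of $\mathbf 1\{s_t=s'\}-q(s'\mid s_t,x_t)$ tend to zero, for each $s'$.

Intersect these events with the event of Claim 13. Up to a null set, partition the result into finitely many events of positive probability, on each of which $E$ is constant and each coordinate of $U$ varies by at most $\beta$. Fix one such event $G$, and put $u_G=\mathbb E_\sigma[U\mid G]$.

For $s\in D$, let $\Xi(s)$ be the compact set of $(u_G+3\beta)$-safe profiles whose support is contained in $E(s)$. Consider a limit point $(s,x)$ of $(s_t,x_t)$ along a play in $G$. By (a) and (b), we have $s\in D$ and $x\in\Xi(s)$. In fact, $x$ is even $(u_G+2\beta)$-safe.

*Every pair of $E$ can be played safely.* Fix $(s,a)\in E$ and a play in $G$. By (b), there are infinitely many visits to $s$ along which $x_t(a)>0$ and
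$$x_t\big(A(s)\setminus E(s)\big)/x_t(a)\to0 .$$
Pass to a subsequence on which $x_t\to x_*$. Let $x^i$ play $a^i$ with a small probability $\kappa>0$, and follow $x_*^i$ otherwise.

If $a'$ is in the support of $x$, each $a'^{\,i}$ either equals $a^i$ or has positive probability under $x^i_*$. So $x_t(a')/x_t(a)$ is eventually bounded away from zero along the subsequence, which forces $a'\in E(s)$. For small $\kappa$, we thus have $x\in\Xi(s)$ and $x(a)>0$.

Averaging these profiles over $a\in E(s)$ gives an element of $\operatorname{conv}\Xi(s)\subseteq\Delta(A(s))$ with support exactly $E(s)$. By (c), these averages define an irreducible chain on $D$. Let $f_0\in\Delta(P)$ be its invariant distribution on pairs.

*The payoff $u_G$ can be attained safely.* Let $\nu_k$ be the expected $\lambda_k$-discounted distribution of $(s_t,x_t)$, conditional on $G$. Let $\nu$ be a weak limit point of these measures. Since all limit points of $(s_t,x_t)$ lie in the compact set $\{(s,x):s\in D,\ x\in\Xi(s)\}$, so does the support of $\nu$.

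Define $f(s,a)=\int\mathbf 1\{s'=s\}\,x(a)\,d\nu(s',x)$. Cesàro convergence implies Abel convergence. So (d) and dominated convergence give
$$\sum_af(s',a)=\sum_pf(p)\,q(s'\mid p)\quad\text{for all }s',\qquad\sum_pf(p)g(p)=u_G .$$
Each $f(s,\cdot)$ is a nonnegative multiple of an element of $\operatorname{conv}\Xi(s)$.

*The routine.* The mixture $(1-\kappa)f+\kappa f_0$ is invariant and has support $E$. Its conditional action distributions lie in the sets $\operatorname{conv}\Xi(s)$ and define an irreducible chain. For small $\kappa$, the long-run payoff of this chain is within $\beta/2$ of $u_G$.

Write each conditional distribution as a finite convex combination of elements of $\Xi(s)$, and replace the weights with nearby positive rationals summing to $1$. Invariant distributions of irreducible chains are continuous in the entries. We obtain a routine on $D$ whose payoff is within $\beta$ of $u_G$. It is therefore $4\beta$-safe.

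On $G$, eventually $s_t\in D$ and $U(h_t)$ is within $3\beta$ of this payoff. The events $G$ have total probability at least $1-2N\beta$, so any sufficiently large $T$ works. ∎

**Assigning blame.** Let $B$ be the set of histories $h_T$ outside $\mathcal H$. The next claim is a finite-horizon form of the theorem of Alon, Gunby, He, Shmaya and Solan [1], with a weaker bound. We give a direct proof.

**Claim 15.** *One can blame a player for each history in $B$ so that, for all $i$ and $\tau^i$,*
$$\mathbb P_{\tau^i,\sigma^{-i}}(h_T\in B\text{ and a player other than }i\text{ is blamed})\le N\zeta^{1/(N+1)} .$$

*Proof.* If a history contains an action of probability zero under $\sigma$, blame a player who chose such an action. Almost surely, this is not a complying player. Histories containing an impossible transition never occur, and can be assigned arbitrarily. The remaining histories have positive $\mathbb P_\sigma$-probability.

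Split each stage into $N+1$ steps: one for each player's action, and one for nature's transition. For a sequence $z$ of steps, write $\Phi(z)=\mathbb P_\sigma(B\mid z)$. Give a step from $z$ to $z'$ the weight $\Phi(z')/\Phi(z)$ if this ratio is defined, and the weight $1$ otherwise. Let $\Lambda^j$ be the product of the weights of the steps of $j$, where $j$ is a player or nature.

If $j$ complies, each of these weights has conditional mean $1$ given the earlier steps, whatever the others do. Hence $\mathbb E[\Lambda^j]=1$.

On a history in $B$ of positive probability, the product of all weights telescopes to $1/\mathbb P_\sigma(B)\ge1/\zeta$. Some $j$ therefore has $\Lambda^j\ge\zeta^{-1/(N+1)}$. Blame $j$, or an arbitrary player if $j$ is nature. Markov's inequality, applied to nature and the $N-1$ complying players, gives the bound. ∎

**The new profile.** The players follow $\sigma$ before stage $T$. If $h_T\in\mathcal H$, they switch to the profile that Lemma 7 gives for its routine. Otherwise, they punish the blamed player by Lemma 5.

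Choose $\delta$ small enough for these finitely many applications, and such that $\delta T\le\beta$. Under any profile, passing to a $\delta$-close game changes the expectation of a $[0,1]$-valued function of $h_T$ by at most $\beta$.

If everyone complies, Lemma 7 and Claim 14 show that in every close game
$$\mathbb E[R_n^i]\ge n\big(\mathbb E_\sigma[\mathbf 1_{\mathcal H}\,u^i(h_T)]-25\beta\big)-O(1)\ge n(w^i-\eta-\zeta-28\beta)-O(1).$$

For a deviation $\tau^i$, define $\psi(h_T)$ to be $u^i(h_T)$ on $\mathcal H$, $v^i(s_T)$ if $i$ is blamed, and $1$ otherwise. Lemmas 5 and 7 bound the expected payoff of $i$ in a close game by
$$n\big(\mathbb E_{\tau^i,\sigma^{-i}}[\psi]+25\beta\big)+O(1),$$
where the expectation of $\psi$ is taken in $\Gamma$. By (5) and Claims 14 and 15,
$$\mathbb E_{\tau^i,\sigma^{-i}}[\psi]\le w^i+\eta+3\beta+N\zeta^{1/(N+1)} .$$
All the error terms tend to zero with $\eta$, which proves the proposition. ∎

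## B Appendix for Section 4

We prove Theorem 9. Fix a game with unknown dynamics and $\varepsilon>0$.

**Drawing the samples in advance.** Write $Q_p=q_\theta(\cdot\mid p)$, a random element of $\Delta(S\times Y)$. Given $\theta$, draw independent variables $Z_{p,k}$ with law $Q_p$, for $p\in P$ and $k\ge1$. We call $(Z_{p,k})_k$ the *row* of $p$.

Let $\xi=(\xi^i_t)$ be a further independent family of uniform variables, which the players use to sample their actions. The $k$-th time that $p$ is played, let its outcome be $Z_{p,k}$. This realises the plays of all profiles on one probability space.

For a layer $m$, let $\mathcal G_m$ be the $\sigma$-field generated by

- the laws $Q_p$, for $p\in K(m)$;
- the samples $Z_{p,k}$, for $p\notin K(m)$ and $k\le m_p$.

**Choosing plans and thresholds.** We treat the ranks $k=d,d-1,\dots,0$ in this order. When we reach rank $k$, the thresholds $M_{k+1},\dots,M_d$ have been chosen. By Lemma 11, they determine the finite set $L_k$ of layers of rank $k$, together with their successors. For $m\in L_k$, put
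$$\varepsilon_m=\frac{\varepsilon}{(d+1)|L_k|},$$
so that the $\varepsilon_m$ sum to $\varepsilon$ over all layers.

Treat the layers of $L_k$ in decreasing order of the sum of their finite entries. Every successor $m\oplus p$ is then treated before $m$. For each layer we define a $\mathcal G_m$-measurable function $W_m:S\to[0,1]^I$, as follows. With $K=K(m)$, put
$$V_m(p)=\begin{cases}g_\theta(p)&\text{if }p\in K,\\[2pt]
W_{m\oplus p}(s')&\text{if }p\notin K,\text{ where }s'\text{ is the state in }Z_{p,m_p+1}.\end{cases}$$
Since $K(m\oplus p)\supseteq K$, each $V_m(p)$ is a function of $\theta$ and of the rows outside $K$.

Let $g_m(p)=\mathbb E[V_m(p)\mid\mathcal G_m]$, taking a version with values in $[0,1]^I$. For $p\in K$, let $q_m(\cdot\mid p)$ be the marginal of $Q_p$ on $S$. This defines a random stopped game $\Gamma_m=\Gamma(K,q_m,g_m)$.

Apply Lemma 10 to $K$ and $\varepsilon_m$, and put $\iota_m=r(q_m,g_m)$. Let $W_m(s)$ and $C_m$ be the payoffs and the constant of plan number $\iota_m$. All these variables are $\mathcal G_m$-measurable, and none depends on $M_1,\dots,M_k$.

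**Claim 16.** *For all sufficiently large $M$, there is a Borel function $\hat\iota_m$ of the first $M$ samples of each $p\in K(m)$ and the first $m_p$ samples of each $p\notin K(m)$ such that $\mathbb P(\hat\iota_m\ne\iota_m)\le\varepsilon_m$.*

*Proof.* Let $\mathcal S_M$ be the $\sigma$-field generated by these samples. The law of large numbers, applied to a countable generating algebra of $S\times Y$, shows that $Q_p$ is almost surely a measurable function of its row. So $\iota_m$ is measurable with respect to $\bigvee_M\mathcal S_M$, up to null sets.

By martingale convergence, $\mathbb P(\iota_m=r\mid\mathcal S_M)\to\mathbf 1\{\iota_m=r\}$ almost surely, for every $r$. Let $\hat\iota_m$ be the index whose conditional probability exceeds $1/2$, or an arbitrary fixed index if there is none. Almost surely, it equals $\iota_m$ for all large $M$. ∎

Once all layers of rank $k\ge1$ are treated, choose $M_k$ large enough for Claim 16 to hold for each of them, with $M_k\ge M_{k+1}$ if $k<d$. At rank $0$, the index $\iota_m$ is already a function of the samples, and we put $\hat\iota_m=\iota_m$. This completes the construction. The field $\mathcal G_0$ is trivial, so $w=W_0(s_1)$ is deterministic.

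**The game with an oracle.** Modify the game by announcing, at the start of stage $t$, the laws $Q_p$ for all $p\in K(c_t)$. Let $h_t^*$ be the enlarged history. In layer $m$, every $\mathcal G_m$-measurable variable is a function of $h^*_t$.

Define a profile $\sigma^*$ as follows. On entering layer $m$ at state $s$, the players start the profile that plan $\iota_m$ prescribes from $s$. They follow it until the layer is left.

**Claim 17.** *Under any profile of the game with an oracle, the following hold on the event $[c_t]=m$.*

1. *For every pair $p$, we have $\mathbb E[V_m(p)\mid h_t^*,a_t]=g_m(p)$.*
2. *If $p_t\in K(m)$, the conditional law of $(s_{t+1},y_t)$ given $(h_t^*,a_t)$ is $Q_{p_t}$.*

*Proof.* For $c\in\mathbb N^P$, let $\mathcal F_c$ be generated by $\xi$, the laws $Q_p$ with $p\in K(c)$, and all samples $Z_{p,k}$ with $k\le c_p$. These $\sigma$-fields increase with $c$.

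The event $\{c_t=c\}$, and the restriction of $(h^*_t,a_t)$ to it, are $\mathcal F_c$-measurable. This follows by induction on $t$. Indeed, $\{c_{t+1}=c\}$ is the union over $p$ of the events $\{c_t=c-\mathbf 1_p,\ p_t=p\}$, and on each of these the new outcome is $Z_{p,c_p}$.

Fix $c$ with $[c]=m$, and put $K=K(m)$. Given $(Q_p)_{p\in K}$, the entries of the rows in $K$ are independent, with laws $Q_p$. They are also conditionally independent of $\theta$, of the other rows and of $\xi$. Hence $Z_{p,c_p+1}$ has conditional law $Q_p$ given $\mathcal F_c$, for each $p\in K$. This gives 2.

The field $\mathcal F_c$ is generated by $\mathcal G_m$, $\xi$ and entries of rows in $K$. The variable $V_m(p)$ depends only on $\theta$ and the other rows. The same conditional independence therefore gives $\mathbb E[V_m(p)\mid\mathcal F_c]=g_m(p)$. On $\{c_t=c\}$, the variable $g_m(p)$ is a function of $h^*_t$, so 1 follows. ∎

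**The profile $\sigma^*$ is an equilibrium.** Fix $n$, a player $i$ and a strategy $\tau^i$, and let the others follow $\sigma^*$. Let $t_m$ be the first stage in layer $m$. Let $m'$ be the next layer entered, and $t'_m$ its first stage. Times that do not occur are infinite. If $t_m\le n$, put
$$J_m=\sum_{t=t_m}^{\min(t'_m-1,\,n)}g^i_\theta(p_t)+(n+1-t'_m)^+\,W^i_{m'}(s_{t'_m})-(n+1-t_m)\,W^i_m(s_{t_m}),$$
where the middle term is zero if $t'_m>n$. Otherwise, put $J_m=0$. These quantities telescope:
$$\sum_mJ_m=R^i_n-nw^i. \tag{6}$$

Consider the first two terms of $J_m$. A stage $t\le n$ in layer $m$ with $p_t\in K(m)$ contributes $V^i_m(p_t)$. There is at most one stage with $p_t\notin K(m)$. It contributes $g^i_\theta(p_t)+(n-t)V_m^i(p_t)$, which is within $1$ of $(n-t+1)V^i_m(p_t)$.

By Claim 17(1), we can replace $V_m$ with $g_m$ when taking expectations conditional on $h^*_{t_m}$. Up to an error of $1$, the first two terms then become the total payoff of $i$ over $n+1-t_m$ stages of $\Gamma_m$.

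By Claim 17(2), conditional on $h^*_{t_m}$, the states evolve as in $\Gamma_m$ until the layer is left. The other players follow plan $\iota_m$. Player $i$ may also use the signals. Replace the mixed action of $i$, at each history of states and actions, with its conditional expectation given that history. This is a strategy of $\Gamma_m$ with the same law of states and actions, because the other players and the transitions do not use the signals.

Plan $\iota_m$ is $\varepsilon_m$-good for $\Gamma_m$, and payoffs lie in $[0,1]$. Hence
$$\mathbb E[J_m]\le n\varepsilon_m+\mathbb E[\min(C_m,n)]+1 .$$
If $\tau^i=\sigma^{*i}$, the same bound holds for $-\mathbb E[J_m]$.

Each $C_m$ is finite, and its law does not depend on the strategies. By dominated convergence, $\mathbb E[\min(C_m,n)]=o(n)$. As there are finitely many layers, there is a constant $C$ such that
$$\sum_m\big(\mathbb E[\min(C_m,n)]+1\big)\le\varepsilon n+C\quad\text{for all }n .$$
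By (6), the profile $\sigma^*$ is a $(2\varepsilon,C)$-equilibrium with payoff $w$ of the game with an oracle.

**Removing the oracle.** Define $\sigma$ like $\sigma^*$, using $\hat\iota_m$ in place of $\iota_m$. When the play enters a layer $m$ of rank $k$, each pair in $K(m)$ has been played at least $M_k$ times, and every other pair $p$ exactly $m_p$ times. So $\hat\iota_m$ is a function of the public history, and $\sigma$ is a profile of the original game.

The event
$$\mathrm{Err}=\bigcup_m\{\hat\iota_m\ne\iota_m\}$$
depends only on $\theta$ and the rows. Its probability is at most $\sum_m\varepsilon_m=\varepsilon$, whichever strategies are played.

Outside $\mathrm{Err}$, the plays of $\sigma$ and $\sigma^*$ coincide. So do the plays of $(\tau^i,\sigma^{-i})$ and $(\tau^i,\sigma^{*-i})$, for every strategy $\tau^i$ of the original game. The corresponding expected totals over $n$ stages thus differ by at most $\varepsilon n$.

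Therefore $\sigma$ is a $(3\varepsilon,C)$-equilibrium with payoff $w$. Since $\varepsilon$ was arbitrary, the game has a uniform equilibrium payoff. ∎
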